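\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uq}{\underline{q}}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\LLR}{\mathrm{LLR}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{\normalsize\bf\MakeUppercase{Auditing Trust: A Folk Theorem with a Misspecified Roadmap}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study repeated moral hazard with an agent who fears that the principal's \textit{roadmap} is misspecified and revises this concern using his own data. Such concerns are known to impose a \textit{speed limit} on innovation at every discount factor $\beta$. We show that the limit costs patient parties nothing. As $\beta\to1$, contracts that do not depend on the true technology sustain any desired share of innovation at first-best wages, however poorly the roadmap fits. They work by \textit{auditing trust}: hidden actions change the agent's trust in the roadmap, and a suitable bet is fair to him only if he has not shirked. Uninterrupted innovation can last for order $T\log T$ periods, where $T=1/(1-\beta)$. For almost every roadmap, no contract can postpone the speed limit beyond this order.
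\end{abstract}

{\noindent\small\textit{The usual touchstone, whether that which someone asserts is merely his persuasion [\ldots] is betting.}\par\hfill-- Kant, \textit{Critique of Pure Reason}, A824/B852\par}

\section{Introduction}

Long relationships are the classical remedy for moral hazard. If both parties are patient and know how effort affects output, incentives can be provided at almost no cost \citep{radner,fhm}. Innovative projects lack this knowledge. They are run on a \textit{roadmap}, a set of models that may all be wrong. \citet{mud} shows how damaging this can be. An agent who has lost trust in the roadmap evaluates risky pay so pessimistically that no bonus covers his cost of innovating. With two periods, the result is a \textit{breakthrough trap} after an unexplained success. With an infinite horizon, it is a \textit{speed limit}: a bound on the long-run frequency of innovation that is independent of the discount factor and can be arbitrarily close to zero. These findings suggest that patience no longer solves the agency problem. We show that it still does, although for a new reason.

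Think of a lab director (the principal) who sees whether each experiment succeeded, but not whether her scientist (the agent) ran the new protocol or the old one. The scientist judges the roadmap on the experiments in which he actually ran the new protocol. His trust is therefore a private record of his past actions. Trust also determines how he values risk. So the director can price a bet to be harmless to a scientist who has the data he is supposed to have, and frightening to one who skipped an experiment. We call such a bet a \textit{trust audit}.

Our main result, Theorem \ref{thm:folk}, is a folk theorem. Fix any innovation cost and any sensitivity to unexplained evidence, and let the principal name a desired share of innovation for each possible true technology. Under identification conditions, one family of contracts delivers that share as the discount factor tends to one, with pay converging to the flat wage that just covers the agent's cost. The contracts depend only on output, and the principal need not know whether the roadmap is right. In the environment of \citet{mud} with a generic prior, she obtains the first-best profit for \textit{every} true success probability (Corollary \ref{cor:fb}), and early breakthroughs create no trap (Corollary \ref{cor:trap}).

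The audit is held after a long run of outcomes that would vindicate the roadmap in the eyes of an obedient agent. This run is exponentially unlikely, so the principal almost never has to carry the audit out. It deters shirking all the same, because a robust agent discounts an adverse event only by its \textit{log}-probability. The endogeneity of his concern is essential. If the concern were fixed at a high level, no contract could induce even one innovation at any discount factor (Observation \ref{obs:fixed}).

Our second result, Theorem \ref{thm:onset}, determines when the speed limit starts to bind. Let $T=1/(1-\beta)$ be the parties' effective horizon. Audits sustain uninterrupted innovation for order $T\log T$ periods. For almost every roadmap, the speed limit holds after a larger multiple of $T\log T$ periods, uniformly over all contracts. The limit is therefore real, but it governs dates whose total discount weight vanishes.

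Our framework allows any finite sets of actions, outcomes, and models. It contains the infinite-horizon model of \citet{mud}, and also the specification of \citet{lanzani} in which the models' predictions are tested on every action.

\par\noindent--- \textit{Related Work}: The closest paper is \citet{mud}, who adds misspecification concerns to the innovation problem of \citet{manso}. The contracting model, the one-period bound on incentives, and the formula for the speed limit are his. The preferences build on \citet{hs} and \citet{chmm}, and the updating rule is due to \citet{lanzani}; see also \citet{fm}. \citet{mud} mitigates breakthrough traps with coarse feedback, screening, and turnover. We use none of these instruments.

The construction draws on three older ideas. \citet{mirrlees} approaches the first best with severe punishments at rare histories. \citet{cm} screen private information with side bets. \citet{radner} reviews the agent's record with statistical tests. What is new is that the bets screen a concern for misspecification which the hidden actions themselves produce. Section \ref{sec:lit} gives further connections.

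\par\noindent--- \textit{Outline}: Section \ref{sec:model} sets up the model. Section \ref{sec:folk} presents the folk theorem, and Section \ref{sec:onset} dates the onset of the speed limit. Section \ref{sec:end} concludes. Proofs are in Appendix \ref{app:proofs}, and Appendix \ref{app:shock} contains an extension.

\section{Framework}\label{sec:model}

We first describe how the agent learns and evaluates payoffs, and then add the principal.

\subsection{Single-agent benchmark}

At each date $t=1,2,\dots$, the agent chooses an action $a_t$ from a finite set $A$. Action $1$ is \textit{routine} and action $2$ is \textit{innovative}. Costs satisfy $c^1=0<c^a$ for $a\ne1$, and we write $k:=c^2$. An outcome $y_t$ in a finite set $Y$, with $|Y|\ge2$, is then drawn from a full-support distribution $p_*^{a_t}$, independently of the past. We call $p_*=(p_*^a)_{a\in A}$ the \textit{truth}.

\head{Roadmap.} The roadmap is a finite set $Q$ of models $q=(q^a)_{a\in A}\in\Delta(Y)^A$ with a full-support prior $\mu_1$. We assume $\uq:=\min_{q,a,y}q^a(y)>0$ and write $Q^2:=\{q^2:q\in Q\}$. A possibly empty set $F\subseteq A\setminus\{2\}$ contains the \textit{familiar} actions, on which all models agree. The other actions are \textit{tested}. The posterior at a private history $h_t=(a_1,y_1,\dots,a_{t-1},y_{t-1})$ is $\mu_t$, and $\bar q^a_\mu:=\sum_q\mu(q)q^a$.

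\head{LLR updating.} A \textit{count} is a vector $n\in\mathbb Z_+^Y$, with size $|n|:=\sum_yn(y)$. Define
\[
\ell_\rho(n):=|n|\,\DKL\big(n/|n|\,\big\|\,\rho\big),\qquad \ell_\rho(0):=0,\qquad L(n):=\min_{\rho\in Q^2}\ell_\rho(n).
\]
Let $n^a$ count the outcomes that followed action $a$ in $h_t$. Given $\gamma>0$, the agent's misspecification concern is $\lambda_1=0$ and, for $t\ge2$, the average log-likelihood ratio
\begin{equation}\label{eq:llr}
\lambda_t:=\frac{\LLR(h_t)}{\gamma(t-1)},\qquad \LLR(h_t):=\min_{q\in Q}\sum_{a\notin F}\ell_{q^a}(n^a).
\end{equation}
Note that $\LLR(h_t)\ge L(n^2)$, with equality if he has always innovated. A count $n$ is an \textit{exact fit} if $L(n)=0$. The zero count is always an exact fit.

\head{Misspecification concern.} For $z\in\R^Y$ and $\lambda>0$, let
\begin{equation}\label{eq:g}
g_\rho(z;\lambda):=\min_{r\in\Delta(Y)}\Big\{\E_r[z]+\frac1\lambda\DKL(r\|\rho)\Big\}=-\frac1\lambda\log\E_\rho\big[e^{-\lambda z}\big],
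\end{equation}
and let $g_\rho(z;0):=\E_\rho[z]$. We refer to the minimizer in \eqref{eq:g} as Nature. Under action $a$, the agent evaluates $z$ by the average robust control criterion $\G^a(z;\mu,\lambda):=\sum_q\mu(q)g_{q^a}(z;\lambda)$.

\head{Baseline.} The model of \citet[Section 5]{mud}, which we call the \textit{baseline}, has $A=\{1,2\}$, $F=\{1\}$, and $Y=\{0,1\}$. Routine work succeeds with probability $p$, both in truth and under the roadmap. Innovation succeeds with true probability $\theta_*$, and the two models predict $\theta_L<p<\theta_H$.

\subsection{Agency problem}

\head{Contracts.} The principal observes only outcomes. She commits to a \textit{contract}, a uniformly bounded sequence of utility payments $x_t(y_1,\dots,y_t)$. Both parties discount by $\beta\in(0,1)$, and $T:=1/(1-\beta)$. The agent's continuation values solve
\begin{equation}\label{eq:W}
W_t(h_t)=\max_{a\in A}\Big\{\G^a\big(y\mapsto x_t(y_1,\dots,y_{t-1},y)+\beta W_{t+1}(h_t,a,y);\,\mu_t,\lambda_t\big)-c^a\Big\}.
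\end{equation}
This recursion is a contraction, so it has a unique bounded solution. The term in braces is the \textit{value of action $a$}. A strategy is \textit{optimal} if it attains the maximum at every history. A contract is \textit{acceptable} if $W_1\ge0$.

\head{Principal.} Delivering utility $x$ costs $v(x)$, where $v:\R\to\R$ is strictly increasing. In the baseline, her profit is $(1-\beta)\sum_t\beta^{t-1}\E[y_t-v(x_t)]$. Probabilities and expectations are under the truth unless stated otherwise.

\head{Identification.} At an exact fit the agent maximizes expected utility, so there we need the usual condition for implementing an action.

\begin{assumption}\label{ass:id}
If $\mu$ is the posterior after a history of innovations whose count is an exact fit, then $\bar q^2_\mu\notin\conv\{\bar q^a_\mu:a\ne2\}$.
\end{assumption}

If no element of $Q^2$ is a rational vector, this restricts only the prior. In the baseline, it excludes at most countably many priors, whatever $(p,\theta_L,\theta_H)$ are.

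\begin{definition}\normalfont
A prediction $\rho\in Q^2$ is \textit{exposed} if it lies outside the convex hull of $(Q^2\setminus\{\rho\})\cup\{q^a:q\in Q,\,a\ne2\}$. The truth is \textit{detectable} if either $p_*^2\notin Q^2\cup\conv\{q^a:a\in F\}$, or $p_*^2$ is an exposed element of $Q^2$.
\end{definition}

In the baseline, the truth is detectable if and only if $\theta_*\ne p$. If $F=\varnothing$, every truth with $p_*^2\notin Q^2$ is detectable.

\section{Folk Theorem}\label{sec:folk}

Does distrust of the roadmap create an agency cost that a long relationship cannot remove? We show that it does not.

\subsection{Efficiency result}

Let $\phi(\rho)$ be the discounted share of innovation that the principal wants when innovation has outcome distribution $\rho$, and let $\phi_*:=\phi(p_*^2)$.

\begin{theorem}[Folk theorem]\label{thm:folk}
Suppose Assumption \ref{ass:id} holds, and let $\phi:\Delta(Y)\to[0,1]$ be continuous. There are acceptable contracts $(x^\beta)_{\beta\in(0,1)}$, independent of the truth, with the following property. If the truth is detectable or $\phi_*=0$, then under any optimal strategies, as $\beta\to1$:
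\begin{enumerate}
\item[(1)] The discounted share of innovation $(1-\beta)\sum_t\beta^{t-1}\one\{a_t=2\}$ converges in probability to $\phi_*$, and that of routine work converges to $1-\phi_*$.
\item[(2)] Pay becomes flat: $(1-\beta)\sum_t\beta^{t-1}\E|x^\beta_t-\phi_*k|^r\to0$ for every $r\ge1$.
\item[(3)] If $\phi\equiv1$, then with probability tending to one the agent innovates at every date $t\le(\uq/4)\,T\log T$.
\end{enumerate}
\end{theorem}

The theorem places no restriction on $k$, on $\gamma$, or on the distance between the truth and the roadmap. These are the quantities that make the speed limit tight. Adding a constant to every payment leaves incentives unchanged, so the parties can also divide the surplus as they wish.

To see the implication for profit in the baseline, define
\[
\Pi^{FB}(\theta):=\max_{\alpha\in[0,1]}\big\{\alpha\theta+(1-\alpha)p-v(\alpha k)\big\}.
\]
For convex $v$, Jensen's inequality shows that a principal can earn no more than this when actions are contractible and the agent knows $\theta$ and maximizes expected utility.

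\begin{corollary}\label{cor:fb}
In the baseline, suppose Assumption \ref{ass:id} holds and $v$ is strictly convex with at most polynomial growth. There is one family of acceptable contracts whose profit converges to $\Pi^{FB}(\theta_*)$ as $\beta\to1$, for every $\theta_*\in(0,1)$.
\end{corollary}

\begin{corollary}\label{cor:trap}
Suppose Assumption \ref{ass:id} holds, and fix $t_0$. For all $\beta$ close to one, some acceptable contract makes innovation uniquely optimal at each of the first $t_0$ dates, whatever outcomes occur.
\end{corollary}

Corollary \ref{cor:trap} shows that the breakthrough trap needs a short horizon or an impatient agent. In a final period, incentives must come from current output. Earlier, they can also come from the effect of the current action on future trust.

\subsubsection{Illustration: a trust audit}

Take the parameters in \citet[Section 5.1]{mud}, with a uniform prior:
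\[
p=0.1,\qquad\theta_L=0.02,\qquad\theta_H=0.5,\qquad\theta_*=0.19,\qquad\gamma=0.1,\qquad k=0.4.
\]
Suppose that $100$ innovations have produced $19$ successes. Then $\lambda_{101}\approx2.07$, and no bonus on the next outcome creates an incentive larger than about $0.28<k$.

Now let the principal pay $k$ at dates $101$ through $163$ and add one clause. If dates $101$ through $162$ are all successes, the agent must take an even-money bet of size $M$ on the next outcome. An obedient agent would by then have seen $81$ successes in $162$ trials. He would trust the roadmap completely, so the clause costs him nothing once the bet is priced at his posterior mean.

Suppose instead that he shirks at date $101$. Along the same run he has at most $80$ successes of his own against $81$ failures, whatever he does later. His concern stays positive, so Nature can produce the whole run, and then make him lose the bet, at an entropy cost that does not depend on $M$. For large $M$, he strictly prefers to innovate at date $101$. The true probability that the clause is triggered is at most $0.19^{62}<10^{-44}$.

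The proof of Theorem \ref{thm:folk} must overcome three obstacles that this example hides.

First, exact fits need not exist, and a shirker can choose which outcomes enter his sample so as to restore his own trust. We audit when the public count, of size $N$, is within $\eta$ of a perfect fit. An obedient agent then tolerates a loss of order $N^2/\eta^2$. We give Nature a strategy under which a shirker's count is at distance of order $j$ from every model when $j$ periods remain. Her total cost is of order $\sum_jN^2/j^2=O(N^2)$, so a small constant $\eta$ suffices.

Second, audits must be rare, yet near-perfect fits are common at early dates and when the roadmap is correct. We treat early dates in a separate \textit{probation} phase. If the roadmap then appears correct, we use an ordinary bonus.

Third, an agent who collects no evidence never distrusts the roadmap and cannot be frightened. We use tests of his record to bound his gain uniformly in $\beta$, and offset that gain with stakes whose size does not depend on $\beta$.

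\subsubsection{Illustration: exogenous-concern benchmark}

Let $A=\{1,2\}$ and $F=\{1\}$, and define $\bar\lambda(\rho):=k^{-1}\log\max_yq^1(y)/\rho(y)$. By \eqref{eq:g},
\begin{equation}\label{eq:cap}
\G^2(z;\mu,\lambda)-\G^1(z;\mu,\lambda)\le\frac k\lambda\sum_q\mu(q)\bar\lambda(q^2)\qquad\text{for all }z\in\R^Y\text{ and }\lambda>0.
\end{equation}
This is the bound on incentive capacity in \citet{mud}, written for general $Y$.

\begin{obs}\label{obs:fixed}
In this two-action model, replace \eqref{eq:llr} by any rule that depends only on the public history and always exceeds $\max_{\rho\in Q^2}\bar\lambda(\rho)$. Then the agent never innovates, under any contract and any $\beta$.
\end{obs}

Patience alone therefore does not defeat robustness concerns. Under \eqref{eq:llr} with small $\gamma$, the agent's concern along the path of play is far above this threshold, and yet he innovates. The difference is that his concern depends on what he has privately done.

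\subsection{Discussion of results and assumptions}

\head{Instruments.} As in \citet{mud}, both parties commit, liability is unlimited, and the agent applies his concern to every action. The principal knows the roadmap and $\gamma$. Our proof uses all of these features. In particular, each contract is bounded, but the bound grows with $T$ because an audit at date $t$ has stakes of order $t^2$.

\head{Benchmark.} We do not claim that the contracts maximize profit. A principal who knows that the roadmap is wrong may earn more than $\Pi^{FB}$ by speculating against the agent. Theorem \ref{thm:folk} shows that she can reach $\Pi^{FB}$ while, in the limit, paying his true cost of effort.

\head{Precision.} The audits above use the fact that a nearly perfect fit restores nearly complete trust. Appendix \ref{app:shock} adds a positive constant to the LLR, which removes this feature. A different audit still sustains innovation at a flat wage for order $T\log T$ periods. That result is weaker, since it is tailored to the truth and assumes that a fixed number of initial actions can be dictated. We do not know whether these qualifications can be removed.

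\section{Onset of the Speed Limit}\label{sec:onset}

We now ask whether some other contract could sustain innovation for much longer. Let $A=\{1,2\}$ and $F=\{1\}$. Suppose $\DKL(p_*^2\|\cdot)$ has a unique minimizer $\rho_*$ on $Q^2$, with minimum $D_*>0$. Define
\[
\alpha_t:=\frac1t\sum_{s\le t}\one\{a_s=2\},\qquad\alpha_*:=\frac{\gamma\bar\lambda(\rho_*)}{D_*}.
\]
In the baseline, \citet[Theorem 2]{mud} proves that $\limsup_t\alpha_t\le\alpha_*$ almost surely, for each fixed $\beta$ and each fixed contract. To date the onset of this bound, we assume that finite samples cannot fit the roadmap too well:
\begin{equation}\label{eq:dioph}
\text{there are }c,D>0\text{ such that }L(n)\ge c|n|^{-D}\text{ for all }n\ne0.
\end{equation}
This holds for Lebesgue-almost every $Q^2$.\footnote{By the Borel--Cantelli lemma, for almost every $\theta$ there is $c>0$ with $|N\theta-j|\ge cN^{-2}$ for all integers $j$ and $N\ge1$. Pinsker's inequality then gives \eqref{eq:dioph} with $D=5$.}

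\begin{theorem}\label{thm:onset}
Suppose \eqref{eq:dioph} holds. For every $\varepsilon>0$ there is $C<\infty$ such that
\[
\mathbb P\big(\alpha_t\le\alpha_*+\varepsilon\ \text{ for all }t\ge C\,T\log T\big)\longrightarrow1\qquad\text{as }\beta\to1,
\]
uniformly over all contracts, whatever their bounds, and all optimal strategies.
\end{theorem}

When $\alpha_*<1$ and the hypotheses of both theorems hold, the longest initial run of innovation that can be induced with high probability is therefore of exact order $T\log T$. The intuition is as follows. After $t$ periods of unexplained evidence, vindicating the roadmap takes order $t$ further periods. The punishment available at that point is polynomial in $t$, and it is discounted by a factor of about $e^{-ct/T}$. The two forces balance when $t$ is of order $T\log T$.

\section{Concluding Remarks}\label{sec:end}

\subsection{Related Literature}\label{sec:lit}

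The folk theorems of \citet{radner} and \citet{flm} give incentives through small changes in continuation payoffs, toward which a patient agent is almost risk neutral. Our agent applies his concern to present values, so spreading a bonus over time does not make it less frightening. Observation \ref{obs:fixed} shows that this obstacle can be complete.

Hidden actions often create private information about later contracts \citep{ft,ma}. Typically this hurts the principal. In \citet{bm}, the private beliefs created by shirking make incentives under spot contracts increasingly costly as the horizon grows. Here the private state is what makes incentives possible. \citet{rahman} verifies a monitor's effort with trick questions, which is similar in spirit, but our agent sends no reports. \citet{dkm} and \citet{dfps} show that a designer can profit from ambiguity aversion by making the mechanism ambiguous, whereas our contracts are fully specified. \citet{mr} and \citet{mp} study dynamic contracts under ambiguity in which the concern does not respond to the agent's private evidence.

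\subsection{Conclusion}

An agent who tests the roadmap against his own experience becomes hard to motivate with bonuses, but his trust also records what he has done. With commitment and patience, the second effect prevails and the first best is attainable. For misspecification concerns to be costly in a long relationship, some further friction is needed, such as limited liability, limited commitment, or uncertainty about how the agent updates. Finding the efficient contract under these frictions is a natural next step.

\appendix
\section{Appendix: Proofs for Main Text}\label{app:proofs}

Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $\beta$. We write $e_y$ for a unit count, $\dist$ for total variation distance, and $\kappa:=\log(1/\uq)$. Note that $|Y|\uq\le1$. Fix an outcome $y^\circ$ once and for all.

\subsection{Preliminary lemmas}

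Each $\G^a$ is monotone in $z$ and commutes with adding constants. Jensen's inequality, Hoeffding's lemma, and the choice of a point mass in \eqref{eq:g} give
\begin{gather}
\E_{\bar q^a_\mu}[z]-\tfrac\lambda8(\max z-\min z)^2\le\G^a(z;\mu,\lambda)\le\E_{\bar q^a_\mu}[z],\label{eq:jensen}\\
\G^a(z;\mu,\lambda)\le z(y)+\kappa/\lambda\qquad\text{for all }y\in Y\text{ and }\lambda>0.\label{eq:force}
\end{gather}
Pinsker's inequality and the chi-squared bound give, for $n\ne0$,
\begin{equation}\label{eq:pinsker}
\max_y\frac{2\big(n(y)-|n|\rho(y)\big)^2}{|n|}\le\ell_\rho(n)\le\sum_y\frac{\big(n(y)-|n|\rho(y)\big)^2}{|n|\rho(y)}.
\end{equation}

At date $t$, the \textit{public count} records $y_1,\dots,y_{t-1}$, and the agent's \textit{own count} records the outcomes of his innovations. A private history is \textit{obedient} if all its actions equal $2$. Let $(\hat\mu_t,\hat\lambda_t)$ be the state at the obedient history with the given outcomes. This state is public. A \textit{bet} $b\in\R^Y$ is \textit{fair} if $\G^2(b;\hat\mu_t,\hat\lambda_t)=0$.

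A \textit{scheme} is a contract of the following form. Past outcomes determine whether it is \textit{active} at date $t$. Once inactive, it stays inactive and pays nothing, and this happens by some deterministic date. While active, it pays $k+b_t(y_t)$, where $b_t$ is a fair bet determined by past outcomes. When it is inactive, $W_t=0$ and routine work is uniquely optimal.

\begin{lemma}\label{lem:basic}
In any scheme:
\begin{enumerate}
\item[(a)] $W_t\ge0$ at every obedient history. Hence innovation is uniquely optimal there if every other action has negative value.
\item[(b)] Fix a history $h_t$ and an action $a$. Suppose Nature picks each outcome after seeing the action, by a rule that keeps $\lambda_s>0$ at all active dates $s\ge t$ whatever the agent does after $a$. Then the value of $a$ is at most the maximum, over action sequences starting with $a$, of
\[
\sum_{s\ge t\ \mathrm{active}}\beta^{s-t}\big(k+b_s(y_s)+\kappa/\lambda_s\big).
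\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by backward induction. For (a), innovating at an active obedient history leads to obedient histories, so its value is at least $\G^2(b_t;\hat\mu_t,\hat\lambda_t)=0$. For (b), apply \eqref{eq:force} at each date with Nature's outcome and use $c^a\ge0$.
\end{proof}

For $0<\eta\le\uq/2$, call $n\ne0$ an \textit{$\eta$-fit to $\rho$} if $\big|n(y)-|n|\rho(y)\big|\le\eta$ for all $y$. Let $f(\eta):=2\gamma\uq^4/\eta^2$.

\begin{lemma}\label{lem:fit}
Fix $0<\eta\le\uq/2$.
\begin{enumerate}
\item[(a)] There is an integer $B$ such that, for each $\rho\in Q^2$, any $B+1$ consecutive positive integers include the size of an $\eta$-fit to $\rho$.
\item[(b)] If the public count is an $\eta$-fit of size $N$ to some $\rho\in Q^2$, there is a fair bet with $b(y^\circ)\le-f(\eta)N^2$ and $\|b\|_\infty\le2f(\eta)N^2/\uq$. We call it the $\eta$-audit.
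\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{N\rho\bmod\mathbb Z^Y:N\ge0\}$ is totally bounded. So there is $B$ such that, for every $N$, some $i\in\{0,\dots,B\}$ puts $(N-i)\rho$ within $\eta$ of an integer vector in each coordinate. If $N-i\ge1$, this vector is nonnegative, and it has size $N-i$ because $|Y|\eta<1$. Take the largest $B$ over $Q^2$.

(b) By \eqref{eq:pinsker}, $\hat\lambda\le\eta^2/(\gamma\uq^2N^2)$. Set $M:=2f(\eta)N^2/\uq$, so that $\hat\lambda M\le4\uq$, and let $z(y):=M\one\{y\ne y^\circ\}$. By \eqref{eq:jensen}, $\G^2(z;\hat\mu,\hat\lambda)\ge M\uq-\hat\lambda M^2/8\ge f(\eta)N^2$. Take $b:=z-\G^2(z;\hat\mu,\hat\lambda)$.
\end{proof}

Suppose the public count is at most $n^*$ coordinatewise. Nature \textit{steers to $n^*$ with marked outcome $y_0$} as follows. She always picks an outcome whose public count is still below its value in $n^*$. Subject to this, she picks $y_0$ after action $2$ and avoids $y_0$ after any other action.

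\begin{lemma}\label{lem:steer}
Suppose that, when steering starts, the agent's own count is $n_0$ and the public count of $y_0$ is $n^*(y_0)-R$. Until the public count reaches $n^*$, and at that date, his own count $n'$ satisfies either (i) $n'=n_0+je_{y_0}$ for some $0\le j\le R$, or (ii) $n'(y_0)=n_0(y_0)+R$.
\end{lemma}

\begin{proof}
If (i) fails, then some innovation was followed by an outcome other than $y_0$. All $R$ copies of $y_0$ had been used before that date. Another outcome was available at all those earlier dates, so each copy followed an innovation.
\end{proof}

\subsection{The scheme}

Fix $\eta\le\uq/2$ with
\begin{equation}\label{eq:eta}
f(\eta)>9\big(k+8\kappa\gamma/\uq^2\big),
\end{equation}
and take $B$ from Lemma \ref{lem:fit}. A \textit{near fit} is an $\eta$-fit to some element of $Q^2$. Next fix a large integer $t_0$, and finally take $\beta$ close to one given $t_0$. Let $\hat p_j$ be the empirical distribution of $y_1,\dots,y_j$. Set $\delta:=t_0^{-1/4}$ and
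\[
\bar H:=\lfloor(\uq/4)T\log T\rfloor,\qquad H:=\min\big\{\bar H,\ t_0+\lceil-T\log(1-\phi(\hat p_{t_0}))\rceil\big\},
\]
where $\log0=-\infty$. Bets are zero unless specified below.

\head{Probation.} The scheme is active throughout probation. At a probation date $t$ whose public count $n$ is an exact fit, the bet is $M_t\psi_n$. Here $\psi_n$ has mean $0$ under $\bar q^2_{\hat\mu_t}$ and mean at most $-1$ under every other $\bar q^a_{\hat\mu_t}$. Such a vector exists by Assumption \ref{ass:id}, and the bet is fair because $\hat\lambda_t=0$. The stakes $M_t>0$ are chosen in Lemma \ref{lem:probation}. The last date $\sigma$ of probation is defined in two cases.

\smallskip\noindent\textit{Case A: some element of $Q^2$ is a rational vector.} Every count $n$ then lies below an exact fit. Let $\zeta(n)$ be the smallest size of an exact fit $n^*\ge n$. If $n$ is not itself an exact fit, fix an outcome $y(n)$ with $n+e_{y(n)}\le n^*$ for one such smallest $n^*$. Then $\zeta(n+e_{y(n)})=\zeta(n)$, so following $y(\cdot)$ from $n$ first reaches an exact fit at size $\zeta(n)$. Let $\sigma$ be the first date after $t_0$ at which the public count $n$ is an exact fit or the outcome differs from $y(n)$.

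\smallskip\noindent\textit{Case B: otherwise.} The only exact fit is now $0$. Let $\sigma$ be the first date in $(t_0,2t_0]$ whose outcome differs from $y^\circ$. If there is none, the scheme enters an \textit{inquiry} instead of the main phase. It then stays active through date $N^\circ+1$ and no longer. At that date it holds the $\eta^\circ$-audit if the public count equals $n^\circ$. Here $n^\circ$ is an $\eta^\circ$-fit of size $N^\circ$ to a prediction $\rho^\circ$ that maximizes $\rho(y^\circ)$ over $Q^2$. The parameters $\eta^\circ$ and $n^\circ$ are chosen in Lemma \ref{lem:probation}.

\smallskip In both cases, the lengths of probation and of the inquiry are bounded independently of $\beta$.

\head{Main phase.} This phase starts at date $\sigma+1$. It follows the \textit{bonus track} if $\dist(\hat p_{t_0},\rho)\le t_0^{-1/3}$ for some exposed $\rho$, which is unique for large $t_0$. Otherwise it follows the \textit{audit track}. Let $K$ be the union of $\conv\{q^a:a\in F\}$ and the point mass on $y^\circ$. For $j\ge t_0$, say that \textit{record $j$ passes} if both of the following hold:
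\begin{enumerate}
\item[(R1)] The empirical distribution of the last $\lceil\sqrt j\rceil$ outcomes up to date $j$ is at distance more than $\delta$ from $K$.
\item[(R2)] On the bonus track, $\dist(\hat p_j,\rho)\le j^{-1/3}$. On the audit track, $\dist(\hat p_j,Q^2)\ge\delta$.
\end{enumerate}
The \textit{notice date} $\nu$ is the first $j\ge t_0$ such that record $j$ fails or $j=H$.

\smallskip\noindent\textit{Bonus track.} The scheme is active at dates $\sigma<s\le\nu$. Since $\rho$ is exposed, there is $\psi\in\R^Y$ with mean $0$ under $\rho$ and mean at most $-(k+3)$ under every other element of $Q^2$ and every $q^a$ with $a\ne2$. The bet is $b_s:=\psi-\pi_s$, where $\pi_s:=\G^2(\psi;\hat\mu_s,\hat\lambda_s)$.

\smallskip\noindent\textit{Audit track.} Call date $s$ \textit{lopsided} if some outcome occurs at most $B+3$ times at dates $s-\lceil\sqrt s\rceil,\dots,s-1$. The scheme remains active at dates $s>\sigma$ for as long as no audit has been held before $s$ and
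\begin{equation}\label{eq:active}
s\le2\nu/\uq,\qquad\text{and either }s-\lceil\sqrt s\rceil\le\nu\text{ or }s\text{ is lopsided}.
\end{equation}
It holds the $\eta$-audit at an active lopsided date whose public count is a near fit.

\smallskip All these conditions depend only on outcomes before the date in question, so they define a scheme.

\subsection{Incentives}

In Lemmas \ref{lem:audit} and \ref{lem:bonus}, the constants $c$ and $C$ do not depend on $t_0$.

\begin{lemma}\label{lem:audit}
On the audit track, innovation is uniquely optimal at every obedient history with $\sigma<t\le\nu$.
\end{lemma}

\begin{proof}
Let $n$ be the public count and $N:=t-1$. Record $N$ passes, and $t_0\le N\le\bar H$.

\smallskip\noindent\textit{Step 1: the target.} Define
\[
\tau:=\min_{\rho\in Q^2}\max_y\frac{n(y)}{\rho(y)}.
\]
Since $\dist(r,\rho)\le\max_yr(y)/\rho(y)-1$, (R2) gives $N+N^{3/4}\le(1+\delta)N\le\tau\le N/\uq$. Any near fit $n''\ge n$ has $\tau\le|n''|+\eta/\uq\le|n''|+1$. In particular $n$ is not a near fit. The same holds at earlier dates of the main phase, so no audit has been held and the scheme is active. Conversely, every near fit of size at least $\tau+1$ to a minimizing $\rho$ lies above $n$.

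Let $n^*\ge n$ be a near fit of smallest size $N^*$, and let it fit $\rho\in Q^2$. By the preceding paragraph and Lemma \ref{lem:fit}(a),
\begin{equation}\label{eq:target}
\tau-1\le N^*\le\tau+B+2.
\end{equation}
Choose $y_0$ with $n(y_0)\ge\tau\rho(y_0)$. Then $n^*(y_0)-n(y_0)\le B+3$. Set $I:=N^*-N\ge N^{3/4}-1$.

\smallskip\noindent\textit{Step 2: Nature reaches the audit.} Suppose $a_t\ne2$. From date $t$ on, let Nature steer to $n^*$ with marked outcome $y_0$, and let her pick $y^\circ$ at date $N^*+1$. The outcome $y_0$ occurs at most $B+3$ times during steering. So every date $s\le N^*+1$ with $s-\lceil\sqrt s\rceil\ge t$ is lopsided, and for large $t_0$ this includes $s=N^*+1$. Also $\nu\ge t$ and $N^*+1\le2N/\uq$. Thus \eqref{eq:active} holds through date $N^*+1$. By minimality of $N^*$, no earlier public count on this path is a near fit. The audit is therefore held at date $N^*+1$, whatever the agent does.

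\smallskip\noindent\textit{Step 3: the shirker's concern.} Consider a date $s=N^*+1-i$ with $0\le i\le I$. Let $n'\ge n$ be the agent's own count and $J:=N^*-|n'|$. Since he skipped date $t$, we have $J\ge i+1$ if $s>t$, while $J=i\ge1$ if $s=t$. We claim that
\begin{equation}\label{eq:gap}
L(n')\ge\frac{\uq^2J^2}{2N^*}.
\end{equation}
Suppose first that $J\ge2(B+2)$. Then $\tau-|n'|\ge J/2$ by \eqref{eq:target}. For each $\rho'\in Q^2$, some $y$ has $n'(y)\ge n(y)\ge\tau\rho'(y)$, so $n'(y)-|n'|\rho'(y)\ge\uq J/2$. Now apply \eqref{eq:pinsker}.

Suppose next that $J<2(B+2)$. For large $t_0$ we have $|n'|>N+B+3$, so Lemma \ref{lem:steer} gives $n'(y_0)=n^*(y_0)$. Hence $n'(y_0)-|n'|\rho(y_0)\ge J\rho(y_0)-\eta\ge\uq J/2$, which gives the bound for $\ell_\rho(n')$. Moreover $n'/|n'|$ is within $C/N$ of $\rho$, so $\ell_{\rho'}(n')\ge cN$ for every other $\rho'\in Q^2$. This proves \eqref{eq:gap}.

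\smallskip\noindent\textit{Step 4: the value of shirking.} By \eqref{eq:gap} and $J\ge(i+1)/2$,
\[
\frac1{\lambda_s}\le\frac{8\gamma(N^*)^2}{\uq^2(i+1)^2}.
\]
For $T\ge2$, we have $\beta^{-i}\le4$ when $i\le T$. Since $I\le2\bar H/\uq$, we also have $\beta^{-i}\le e^{2I/T}\le T$ for all $i\le I$. Therefore $\sum_{i=0}^I\beta^{-i}(i+1)^{-2}\le8+1=9$. Using $i+1\le N^*$, Lemma \ref{lem:basic}(b) bounds the value of $a_t$ by
\[
\beta^I(N^*)^2\Big[9\big(k+8\kappa\gamma/\uq^2\big)-f(\eta)\Big],
\]
which is negative by \eqref{eq:eta}. Apply Lemma \ref{lem:basic}(a).
\end{proof}

\begin{lemma}\label{lem:bonus}
On the bonus track, $|\pi_s|\le Cs^{-2/3}$ at all active dates, and innovation is uniquely optimal at every obedient history with $\sigma<t\le\nu$.
\end{lemma}

\begin{proof}
Consider an active date $s$ with public count $n$. Record $s-1$ passes, so \eqref{eq:pinsker} gives $L(n)\le Cs^{1/3}$ and $\hat\lambda_s\le Cs^{-2/3}$. By Bayes' rule, $\hat\mu_s$ puts weight at most $Ce^{-cs}$ on models with $q^2\ne\rho$. With \eqref{eq:jensen}, for large $t_0$,
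\[
|\pi_s|\le Cs^{-2/3}\le1,\qquad g_\rho(\psi;\hat\lambda_s)\ge-1,\qquad\pi_s\ge g_\rho(\psi;\hat\lambda_s)-Ce^{-cs}.
\]

Suppose the agent has deviated $d$ times before $s$ and has own count $n'$. We claim that $L(n)-L(n')\le Cds^{-1/3}$. If $d\ge s^{2/3}$, this follows from $L(n)\le Cs^{1/3}$. Otherwise $n'/|n'|$ is within $Cs^{-1/3}$ of $\rho$, so $L(n')=\ell_\rho(n')$. The function $\ell_\rho$ is convex on $\R_+^Y$, and its partial derivatives at $n$ are $\log\big(n(y)/(|n|\rho(y))\big)\le Cs^{-1/3}$. The claim follows, and so $\hat\lambda_s-\lambda_s\le Cds^{-4/3}$.

Define the flow payoff $\Phi_s:=k-c^{a_s}+\G^{a_s}(b_s;\mu_s,\lambda_s)$. If $a_s\ne2$, then $\Phi_s\le-2$ by \eqref{eq:jensen}. If $a_s=2$, note that $g_\rho(\psi;\cdot)$ is nonincreasing and Lipschitz on $[0,\infty)$. Hence
\[
\G^2(\psi;\mu_s,\lambda_s)\le\max\{g_\rho(\psi;\lambda_s),-(k+3)\}\le g_\rho(\psi;\hat\lambda_s)+Cds^{-4/3},
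\]
and $\Phi_s\le Cds^{-4/3}+Ce^{-cs}$.

By monotonicity and backward induction, the value of deviating at $t$ is at most the maximum of $\sum_{s\ge t\ \mathrm{active}}\beta^{s-t}\Phi_s$ over continuation paths. If $\mathcal D\ni t$ is the set of deviation dates on a path, this sum is at most
\[
\sum_{j\in\mathcal D}\beta^{j-t}\Big(-2+C\sum_{s>j}s^{-4/3}\Big)+C\sum_{s>t}e^{-cs}\le-\frac12
\]
for large $t_0$. Apply Lemma \ref{lem:basic}(a).
\end{proof}

The next lemma covers all private histories, including those at which the agent has no misspecification concern.

\begin{lemma}\label{lem:bound}
Fix $t_0$ and, in Case B, the inquiry. For each $t$ there is $\overline W_t\in[0,\infty)$ such that $W_t(h_t)\le\overline W_t$ for all $h_t$. This bound does not depend on $\beta$ or on the stakes $M_s$ with $s<t$.
\end{lemma}

\begin{proof}
Constants here may depend on $t_0$, $t$, and the inquiry. For tested $a$ and $q\in Q$, let $Z^{a,q}:=n^a(y^\circ)-|n^a|q^a(y^\circ)$. Call date $s$ \textit{free} if some $q$ has $|Z^{a,q}|<1$ for all tested $a$, and \textit{forced} otherwise. At a forced date, \eqref{eq:pinsker} gives $\LLR\ge2/s$, so $1/\lambda_s\le\gamma s^2/2$.

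Starting from $h_t$, let the agent play optimally. Let the outcome be $y^\circ$ at forced dates and be drawn from $\bar q^{a_s}_{\mu_s}$ at free dates. Call the resulting law $P$. Iterating \eqref{eq:jensen} at free dates and \eqref{eq:force} at forced dates gives
\[
W_t(h_t)\le\sum_{s\ge t}P(\text{active at }s)\big(k+\bar b_s+\kappa\gamma s^2/2\big),
\]
where $\bar b_s$ bounds the date-$s$ bets. Outside probation, bets are at most $Cs^2$. It therefore suffices to show that $P(\text{active at }s)\le Ce^{-cs^{1/4}}$ under every strategy.

Call a free date a \textit{trial} if its action is tested, and \textit{idle} otherwise. Consider successive trials that all yield $y^\circ$. From the first to the last, every use of a tested action $a$ yields $y^\circ$ and raises each $Z^{a,q}$ by at least $\uq$. At each of these trials, $|Z^{a,q}|<1$ for the chosen $a$ and some $q$. So there are fewer than $R:=|A||Q|\lceil2/\uq\rceil+1$ of them. Each trial yields $y^\circ$ with conditional probability at least $\uq$. Hence the probability of at least $iR$ trials is at most $(1-\uq^R)^i$, and the probability of more than $s^{1/4}$ trials is at most $Ce^{-cs^{1/4}}$.

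Now let $s$ be large. Suppose there are at most $s^{1/4}$ trials and the scheme is active at $s$. Then all records $j\in[t_0,\uq s/2)$ pass. An idle date leaves every $Z^{a,q}$ unchanged, so it is followed by a free date. The dates in $[t,\uq s/2)$ other than trials thus form at most $2s^{1/4}+2$ intervals, each entirely forced or entirely idle. One of them has length at least $\lceil\sqrt s\rceil$. Its last date $j\ge\sqrt s$ satisfies (R1), with a window that lies inside the interval. A forced window violates (R1), so the window is idle.

At idle dates, outcomes are drawn from distributions $q^a$ with $a\in F$. By the Azuma--Hoeffding inequality, the window ending at a given $j$ is idle and satisfies (R1) with probability at most $Ce^{-c\sqrt j}$. Summing over $j\ge\sqrt s$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:probation}
The stakes $M_t$ and the inquiry can be chosen independently of $\beta$ so that, for all $\beta$ close to one, innovation is uniquely optimal at every obedient probation history.
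\end{lemma}

\begin{proof}
At an exact fit, any deviation has value at most $k-M_t+\overline W_{t+1}$. So it suffices there that $M_t>k+\overline W_{t+1}$. Now consider an obedient probation history at date $t$ whose count $n$ is not an exact fit, and suppose $a_t\ne2$.

\smallskip\noindent\textit{Case A.} Let Nature follow $y(\cdot)$ until the public count is an exact fit $n^*$. This happens at date $t^*=\zeta(n)+1$, which is still in probation. Through date $t^*$, the agent's own count $n'$ satisfies $n'\ge n$ and $|n'|<\zeta(n)$, so $L(n')>0$. There are finitely many probation histories. Hence $\sum_{s=t}^{t^*}(k+\kappa/\lambda_s)\le C_0$ for a constant $C_0\ge k$ that depends on neither $\beta$ nor the stakes.

At $t^*$, Nature picks an outcome with $\psi_{n^*}(y)\le-1$. Iterating \eqref{eq:force}, the deviation has value at most
\[
C_0+\beta^{t^*-t}\big(\overline W_{t^*+1}-M_{t^*}\big).
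\]
Define $M_s:=\overline W_{s+1}+2C_0+1$ backward from the last possible probation date. Lemma \ref{lem:bound} ensures that this is not circular. For $\beta$ close to one, $\beta^{t^*-t}\ge1/2$ and the value is negative.

\smallskip\noindent\textit{Case B.} Here $t\ge2$. We take $N^\circ$ so large that $n^\circ(y)\ge2t_0$ for all $y$. Let Nature pick $y^\circ$ through date $2t_0$, which starts the inquiry. She then steers to $n^\circ$ with marked outcome $y^\circ$, and picks $y^\circ$ at the audit. Define
\[
m_0:=\inf_{1\le|n|\le2t_0,\ j\ge0}L(n+je_{y^\circ}),\qquad
c_0:=\min\Big\{\frac{\uq}2,\ \inf_{w\ne0,\ w(y^\circ)\le2t_0}\Big\|\frac w{|w|}-\rho^\circ\Big\|_\infty\Big\},
\]
where $n$ and $w$ range over counts. Every term in these infima is positive because no element of $Q^2$ is rational. Moreover $L(n+je_{y^\circ})\to\infty$ as $j\to\infty$, and $\rho^\circ(y^\circ)-w(y^\circ)/|w|\ge\uq/2$ once $|w|\ge J_0:=4t_0/\uq$. Hence $m_0,c_0>0$. Neither depends on $\eta^\circ$ or $N^\circ$. Require $\eta^\circ\le c_0/2$.

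Consider the agent's own count $n'$ at a date $s=N^\circ+1-i\ge t$. By Lemma \ref{lem:steer}, there are two possibilities. In the first, $n'=n+je_{y^\circ}$ for some $j$, so $L(n')\ge m_0$. In the second, $w:=n^\circ-n'$ has $w(y^\circ)\le2t_0$ and $J:=|w|\ge i+1$. We claim that then $L(n')\ge c_0^2J^2/(2N^\circ)$.

If $J\ge J_0$, the choice of $\rho^\circ$ gives, for every $\rho\in Q^2$,
\[
n'(y^\circ)-|n'|\rho(y^\circ)\ge n'(y^\circ)-|n'|\rho^\circ(y^\circ)\ge\uq J/2-\eta^\circ\ge c_0J/2,
\]
and \eqref{eq:pinsker} applies. If $J<J_0$, then $\big\|n'-|n'|\rho^\circ\big\|_\infty\ge c_0J-\eta^\circ\ge c_0J/2$, which handles $\rho^\circ$. In that case $n'/|n'|\to\rho^\circ$ uniformly as $N^\circ\to\infty$, which handles the other predictions for large $N^\circ$. This proves the claim.

It follows that $\sum_s1/\lambda_s\le\gamma(N^\circ)^2(1/m_0+4/c_0^2)$. By Lemma \ref{lem:basic}(b), the deviation has value at most
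\[
(N^\circ)^2\Big[k+\kappa\gamma\big(1/m_0+4/c_0^2\big)-\beta^{N^\circ}f(\eta^\circ)\Big].
\]
Choose $\eta^\circ$ small, then a large $N^\circ$ using Lemma \ref{lem:fit}(a), and then $\beta$ close to one, so that this is negative. Finally set $M_1:=k+\overline W_2+1$. In both cases, Lemma \ref{lem:basic}(a) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:folk} and Corollaries \ref{cor:fb}--\ref{cor:trap}}

\begin{proof}[Proof of Theorem \ref{thm:folk}]
Let $t_0\to\infty$ as $\beta\to1$, slowly enough that Lemmas \ref{lem:audit}--\ref{lem:probation} apply and that both the length and the total stakes of probation and the inquiry are at most $T^{1/4}$. For the remaining small $\beta$, use the zero contract.

\smallskip\noindent\textit{Step 1: smoothing pay.} Let $\bar\phi:=1-\beta^{H-t_0}$ and define
\[
x^\beta_t:=k\one\{\text{active at }t\}+k\big(\bar\phi-\one\{t\le H\}\big)\one\{t>t_0\}+(1-\beta)\sum_{s\le t}b_s(y_s).
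\]
This contract is bounded. The second term is a stream that is known after date $t_0$ and has present value zero. The third replaces each bet by an annuity of equal value. Let $U_t$ be $\sum_{s<t}b_s(y_s)$ plus the date-$t$ present value of the remaining stream. It depends only on $y_1,\dots,y_{t-1}$, and $U_1=0$. If $W_t$ solves \eqref{eq:W} for the scheme, then $W_t+U_t$ solves it for $x^\beta$, because the argument of every $\G^a$ shifts by the constant $U_t$. So $x^\beta$ has the same optimal strategies as the scheme. It is acceptable by Lemma \ref{lem:basic}(a).

\smallskip\noindent\textit{Step 2: the annuities vanish.} Bets in probation and the inquiry total at most $T^{1/4}$. On the bonus track, (R2), $\E_\rho[\psi]=0$, and Lemma \ref{lem:bonus} bound all partial sums of bets by $C(\sigma+\bar H^{2/3})=o(T)$. On the audit track there is at most one bet, which has size at most $Cs^2$ and occurs at a lopsided date $s$. The truth has full support, so under any strategy
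\begin{equation}\label{eq:lop}
\mathbb P(s\text{ is lopsided})\le Ce^{-c\sqrt s}.
\end{equation}
All moments of this bet are therefore bounded uniformly in $\beta$. Hence $\sup_t(1-\beta)\big|\sum_{s\le t}b_s(y_s)\big|\to0$ in $L^r$ for every $r$.

\smallskip\noindent\textit{Step 3: the path of play.} Let $\xi_1,\xi_2,\dots$ be i.i.d.\ draws from $p_*^2$, with $y_t=\xi_t$ whenever $a_t=2$. By Lemma \ref{lem:probation}, the agent innovates at the first $t_0$ dates. So $\hat p_{t_0}\to p_*^2$ in probability. Since $t_0/T\to0$ and $\beta^{\bar H}\to0$, both $\bar\phi$ and $1-\beta^H$ converge in probability to $\phi_*$.

Suppose the truth is detectable. Then $p_*^2$ is at positive distance from $K$, and it is either exposed or at positive distance from $Q^2$. By Hoeffding's inequality and $\delta\to0$, with probability tending to one the sequence $(\xi_t)$ starts no inquiry and passes all records $j\ge t_0$. On this event, Lemmas \ref{lem:audit}, \ref{lem:bonus}, and \ref{lem:probation} show by induction that the agent innovates at every date $t\le H$ and that $\nu=H$. This proves (3), since $H=\bar H$ when $\phi\equiv1$. By \eqref{eq:lop}, with probability tending to one no date after $t_0$ is lopsided. The scheme is then inactive after date $H+o(T)$, and the agent does routine work from then on.

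Suppose instead that $\phi_*=0$. Then $H/T\to0$ in probability, and the scheme is always inactive after date $T^{1/4}+2H/\uq$.

In both cases (1) follows. The sum of the first two terms of $x_t^\beta$ is bounded by $2k$ in absolute value, and it equals $k\bar\phi$ outside a set of dates whose discount weight vanishes in probability. With Step 2, this proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fb}]
Let $\phi(\theta)$ be the maximizer in the definition of $\Pi^{FB}(\theta)$. It is unique and continuous by strict convexity, and $\phi(p)=0$ because $v$ is increasing. Every $\theta_*\ne p$ is detectable, so Theorem \ref{thm:folk} covers all $\theta_*$. Part (1) gives convergence of expected output. By continuity and polynomial growth, there is $r$ such that for each $\varepsilon>0$ we have $|v(x)-v(\phi_*k)|\le\varepsilon+C_\varepsilon|x-\phi_*k|^r$. Part (2) then gives convergence of the expected wage bill.
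\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trap}]
Increase $t_0$ if necessary, and apply Lemmas \ref{lem:basic}(a) and \ref{lem:probation}.
\end{proof}

\subsection{Proof of Observation \ref{obs:fixed} and Theorem \ref{thm:onset}}

\begin{proof}[Proof of Observation \ref{obs:fixed}]
The value of doing routine work forever depends only on the public history, since this is true of $\lambda_t$ and $\G^1$ does not involve $\mu_t$. With this continuation value, both actions in \eqref{eq:W} are evaluated at the same vector $z$. By \eqref{eq:cap}, routine work is the unique maximizer. So this value is the bounded solution of \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onset}]
\textit{Step 1: a bound that does not depend on stakes.} In \eqref{eq:g}, $0\le\DKL(r\|\rho)\le\kappa$. Hence $g_\rho(z;\lambda)$ is $\kappa$-Lipschitz in $1/\lambda$ and lies in $[\min z,\min z+\kappa/\lambda]$. For all $z$ and all $\lambda,\lambda'>0$,
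\begin{equation}\label{eq:lip}
\big|\G^a(z;\mu,\lambda)-\G^a(z;\mu',\lambda')\big|\le\kappa\Big|\frac1\lambda-\frac1{\lambda'}\Big|+\frac\kappa\lambda\dist(\mu,\mu').
\end{equation}
Fix $h_t$ with own count $n\ne0$, and fix $y$. Extend $(h_t,2,y)$ and $(h_t,1,y)$ by the same $i$ actions and outcomes. The two resulting histories have the same public part, and their own counts are $n+w+e_y$ and $n+w$ with $|w|\le i$. Let $\epsilon_i$ be the largest value of the right side of \eqref{eq:lip} at such a pair of states. Iterating \eqref{eq:W}, and using boundedness only to discard the remainder, we get
\[
\max_y\big|W_{t+1}(h_t,2,y)-W_{t+1}(h_t,1,y)\big|\le\Delta:=\sum_{i\ge0}\beta^i\epsilon_i.
\]

\smallskip\noindent\textit{Step 2: $\Delta$ is small at late dates.} Choose $\omega\in(0,1)$ so that, uniformly over $r$ with $\dist(r,p_*^2)\le3\omega$, the coordinates of $r$ are bounded away from zero, $\rho_*$ minimizes $\DKL(r\|\cdot)$ by a positive margin, and
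\[
(\alpha_*+\varepsilon/2)\DKL(r\|\rho_*)\ge(\alpha_*+\varepsilon/4)D_*.
\]
Suppose $N:=|n|\ge(\alpha_*+\varepsilon/2)(t-1)$ and $\dist(n/N,p_*^2)\le\omega$. Let $t$ be large. For $i\le\omega N$, both own counts have frequencies in the neighborhood above. Their LLRs are then at least $ct$ and differ by at most $C$, and both posteriors put weight at least $1-Ce^{-ct}$ on $\rho_*$. So $\epsilon_i\le C/t$. For every $i$, \eqref{eq:dioph} gives $\epsilon_i\le C(t+i)^{D+1}$. Since $\beta^i\le e^{-i/T}$,
\[
\Delta\le CT/t+CT^{D+2}e^{-ct/T}.
\]
Thus there is $C_1$ such that $\Delta\le C/\log T$ for all $t\ge t_1:=\lceil C_1T\log T\rceil$.

\smallskip\noindent\textit{Step 3: the speed limit.} At such a history, $\lambda_t\ge\bar\lambda(\rho_*)+\varepsilon D_*/(4\gamma)$. By \eqref{eq:cap}, the value of innovation minus that of routine work is at most
\[
\frac{k\bar\lambda(\rho_*)}{\bar\lambda(\rho_*)+\varepsilon D_*/(4\gamma)}-k+Ce^{-ct}+\Delta.
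\]
This is negative for all $t\ge t_1$ when $\beta$ is close to one, whatever the contract.

Realize the outcomes of successive innovations as one i.i.d.\ sequence. By the strong law, with probability tending to one its first $N$ terms have empirical distribution within $\omega$ of $p_*^2$ for all $N\ge\varepsilon(t_1-1)/2$. This event involves neither the contract nor the strategy. On it, the agent innovates at $t\ge t_1$ only if $\alpha_{t-1}<\alpha_*+\varepsilon/2$. Hence $t\alpha_t\le\max\{t_1,(\alpha_*+\varepsilon/2)t+1\}$, and $\alpha_t\le\alpha_*+\varepsilon$ for all $t\ge2t_1/\varepsilon$.
\end{proof}

\section{Appendix: Initial Misspecification Concern}\label{app:shock}

Consider the baseline with $\lambda_t=(\ell_0+\LLR(h_t))/(\gamma(t-1))$ for $t\ge2$, where $\ell_0>0$. No sample now restores complete trust.

\begin{proposition}\label{prop:shock}
Suppose $\theta_*\notin\{\theta_L,\theta_H\}$ has a unique best-fitting model. There is $c_1>0$ such that, for each $\varepsilon>0$, the following holds for some $t_0$ and all $\beta$ close to one. If innovation can be dictated at the first $t_0$ dates, then under some acceptable contract, with probability at least $1-\varepsilon$, the agent innovates and is paid exactly $k$ at every date $t\le c_1T\log T$.
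\end{proposition}

\begin{proof}
Relabel the outcomes so that the best-fitting success probability $\theta$ exceeds $\theta_*$. Choose compact intervals $\Theta'$ and $\Theta$ with $\theta_*\in\operatorname{int}\Theta'$, $\Theta'\subset\operatorname{int}\Theta$, and $\Theta\subset(0,\theta)$, such that $\theta$ is the unique best fit at all frequencies in $[\min\Theta,\theta]$. Let $H:=\lfloor c_1T\log T\rfloor$ and $r_s:=\lceil\log^2s\rceil$.

\smallskip\noindent\textit{Step 1: the contract.} The contract pays $k$ through date $2H$ and then stops, unless a \textit{race} begins first. A race begins at the first date $s\in(t_0,2H]$ at which the public success frequency lies in $\Theta$ and the last $r_s$ outcomes are successes. Let $n$ be the public count and $N:=|n|$. Let $I$ be the largest integer with $(n(1)+I)/(N+I)\le\theta$, so that $cN\le I\le CN$. In the race, wages stop, and the agent receives a prize $M$ after $I$ dates unless all $I$ outcomes are successes. He is charged an entry fee equal to the value of the race for an agent with own count $n$. As in Lemma \ref{lem:basic}(a), values at obedient histories before the race are nonnegative.

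As $z(0)\to\infty$, we have $g_\rho(z;\lambda)\to z(1)+\lambda^{-1}\log(1/\rho(1))$. So by backward induction, as $M\to\infty$, the value of the race before the fee to an agent with own count $n-de_1$ converges to
\[
V(d):=\max_{a_0,\dots,a_{I-1}}\sum_{i<I}\beta^i\Big(\frac{E_i}{\lambda_i}-c^{a_i}\Big),\qquad E_i:=\sum_q\mu_i(q)\log\frac1{q^{a_i}(1)}\in[c,C].
\]
Here $(\mu_i,\lambda_i)$ is his state after $i$ successes in the race. Fix $M$ so that the error is at most $1$ for all $0\le d\le n(1)$.

\smallskip\noindent\textit{Step 2: deviations.} Suppose the agent deviates from an obedient history at a date $t\in(t_0,H]$, with frequency in $\Theta'$ and no race begun. Let Nature pick successes. For large $t_0$, a race begins within $2r_t$ dates, and wages and entropy costs until then total at most $Cr_t$. He enters it with own count $n-de_1$, where $1\le d\le2r_t$, and his own frequency lies in $\Theta$.

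Let $\Lambda_j:=\ell_0+L(n+je_1)$. This is decreasing for $-d\le j\le I$, and $\Lambda_{-d}\ge cN$. Under a plan attaining $V(d)$, let $n+j_ie_1$ be his count at step $i$, and let $\bar j:=j_{I-1}$. Then $V(d)\le CN^2/\Lambda_{\bar j}$. An agent with own count $n$ can copy this plan and stay $d\ge1$ successes ahead. The two agents' values of $E_i$ differ by at most $Ce^{-cN}$. Since $j_i$ takes every integer value from $-d$ to $\bar j$,
\[
V(0)-V(d)\ge c\beta^IN\sum_{j=-d}^{\bar j}\Big(\frac1{\Lambda_{j+1}}-\frac1{\Lambda_j}\Big)-C\ge c\beta^I\frac{V(d)}N-C.
\]
For small $c_1$, we have $\beta^{-I}\le e^{CN/T}\le CN^{1/8}$ whenever $N\le2H$. By \eqref{eq:pinsker}, $\Lambda_j\le C$ for $I-\sqrt N\le j\le I$. Always innovating therefore gives $V(0)\ge c\beta^IN^{3/2}-CN\ge cN^{11/8}$ for large $t_0$. If $V(d)\ge V(0)/2$, the last display gives $V(0)-V(d)\ge cN^{1/4}$. Otherwise this inequality is immediate.

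The deviation thus has value at most $Cr_t-\beta^{2r_t}(ct^{1/4}-2)$. This is negative for large $t_0$ and $\beta$ close to one, so the agent innovates at every such history.

\smallskip\noindent\textit{Step 3: the path of play.} For large $t_0$, with probability at least $1-\varepsilon$, an i.i.d.\ sequence with success probability $\theta_*$ has frequency in $\Theta'$ at every date $s>t_0$ and has no run of $r_s$ successes just before any such date. On this event no race begins, and by Step 2 the agent innovates through date $H$.
\end{proof}

\end{document}
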